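\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amssymb,a4wide}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\TT{\mathcal{T}}
\def\End{\mathrm{End}}
\def\GL{\mathrm{GL}}
\def\PU{\mathrm{PU}}
\def\ad{\mathrm{ad}}
\def\tr{\mathrm{tr}}
\def\aut{\mathfrak{aut}}
\def\fsl{\mathfrak{sl}}
\def\su{\mathfrak{su}}
\def\fc{\mathfrak{c}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fj{\mathfrak{i}}
\def\fk{\mathfrak{k}}
\def\fl{\mathfrak{l}}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}}
\def\fs{\mathfrak{s}}
\def\ft{\mathfrak{t}}
\def\fz{\mathfrak{z}}
\def\bigbox{\mathop{\boxtimes}}

\newtheorem{theor}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{defi}[equation]{Definition}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

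\title{Locally tomographic reversible theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the state spaces and composites of the finite-dimensional
probabilistic theories which satisfy local tomography and continuous
reversibility. Such a theory consists of mutually non-interacting copies of
complex quantum theory, together with degrees of freedom which are never
entangled. We also show that a theory with countably many systems which
satisfies local tomography and the purification postulate is quantum theory.
The proofs attach to each system a $\Z/2$-graded Lie algebra, whose
interacting ideals turn out to be doubles of special linear Lie algebras.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A \neq 0$ be a finite-dimensional real vector space, $A_+$ a closed convex
cone which spans $A$, and $u_A$ a linear form which is positive on
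$A_+ \setminus \{0\}$. We call such a triple a \emph{state space}. Its
\emph{states} are the $a \in A_+$ with $u_A(a) = 1$. They form a compact convex
set, whose extreme points are the \emph{pure} states. We write $K(A)$ for the
compact group of linear automorphisms of $A$ which preserve the set of states.

The basic example is the space $Q(H)$ of Hermitian operators on a
finite-dimensional complex Hilbert space $H$, with the positive semidefinite
cone and the trace. The group $\PU(H)$ acts on it by conjugation. The
definitions below are the usual ones for generalized probabilistic theories
(see \cite{Ha,Ba,MM}).

\begin{defi}
A \emph{system} is a state space $A$ with a closed subgroup $G_A \subset K(A)$
which is transitive on the pure states. It is \emph{continuous} if $G_A$ is
connected.
\end{defi}

\begin{defi}
A \emph{composite} of two state spaces $A,B$ is a state space $AB$, with
underlying vector space $A \otimes B$ and with $u_{AB} = u_A \otimes u_B$, such
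that
\begin{itemize}
\item[(C1)] $a \otimes b \in (AB)_+$ for all $a \in A_+$ and $b \in B_+$;
\item[(C2)] $B^*$ is spanned by the forms $e$ such that both $1 \otimes e$ and
$1 \otimes (u_B - e)$ map $(AB)_+$ into $A_+$, and likewise with $A$ and $B$
exchanged.
\end{itemize}
\end{defi}

That the underlying space is $A \otimes B$ is the postulate of \emph{local
tomography}. Condition (C2) says that a measurement on one side leaves the
other side in a legitimate state. It does not require every positive form to
describe a measurement outcome. The \emph{marginal} on $A$ of a state $\omega$
is the state $(1 \otimes u_B)\omega$. The smallest composite, whose cone is
generated by the products $a \otimes b$, is denoted $A \boxtimes B$. States
outside this cone are \emph{entangled}.

\begin{defi}
A \emph{theory} is a nonempty set $\TT$ of systems, with a rule which assigns
to $A,B \in \TT$ a system $AB \in \TT$. We require that $AB$ is a composite of
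$A$ and $B$, that $G_A \otimes G_B \subset G_{AB}$, and that the canonical maps
which reorder and rebracket the factors of an iterated composite are
isomorphisms of systems. The theory is \emph{continuous} if all its systems
are. It is \emph{quantum} if there are isomorphisms $A \simeq Q(H_A)$ whose
tensor products identify each $A_1 \cdots A_n$ with
$Q(H_{A_1} \otimes \dots \otimes H_{A_n})$.
\end{defi}

The continuous theories are those which satisfy local tomography and
\emph{continuous reversibility}, two of the axioms of Hardy \cite{Ha}. There is
a large supply of continuous systems, since the convex hull of any orbit of a
compact connected linear group gives one. The reconstructions of quantum theory
in \cite{Ha,DB,MM} cut this supply down with further axioms, notably an axiom
on the faces of the state spaces.

Masanes, M\"uller, P\'erez-Garc\'ia and Augusiak \cite{MMPA} raised the
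question of whether the two axioms allow any entanglement other than the
quantum one. They answered it for a pair of Euclidean balls of the same
dimension. For $n$ balls with their full rotation groups, reversible
interactions were studied by de la Torre, Masanes, Short and M\"uller
\cite{TMSM} in dimension $3$, and ruled out by Krumm and M\"uller \cite{KM} in
the other dimensions. Another line of work \cite{BW,BUW} obtains complex quantum
theory from local tomography when the cones are assumed to be homogeneous. To
our knowledge the question was open for arbitrary state spaces. We answer it as
follows.

\begin{theor}\label{theocont} (see section \ref{secttheories})
Let $\TT$ be a continuous theory. There is a set $\Sigma$ and, for each
$A \in \TT$, an isomorphism of state spaces
$$
A \simeq I_A \boxtimes \bigbox_{\sigma \in \Sigma} Q(H_A^{\sigma}),
$$
with $H_A^{\sigma} = \C$ for all but finitely many $\sigma$, such that the
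following holds. For all $A_1,\dots,A_n \in \TT$, the tensor product of these
isomorphisms gives
$$
A_1 \cdots A_n \simeq I_{A_1} \boxtimes \dots \boxtimes I_{A_n} \boxtimes
\bigbox_{\sigma \in \Sigma} Q(H^{\sigma}), \qquad
H^{\sigma} = H_{A_1}^{\sigma} \otimes \dots \otimes H_{A_n}^{\sigma},
$$
and it maps $G_{A_1 \cdots A_n}$ into
$\prod_i K(I_{A_i}) \times \prod_{\sigma} \PU(H^{\sigma})$.
\end{theor}

We call $I_A$ the \emph{inert} part of $A$, and the elements of $\Sigma$ the
\emph{species}. We discard the species which occur in no system. Neither
feature can be removed from the statement, because arbitrary continuous systems
$I_A$ and Hilbert spaces $H_A^{\sigma}$ generate a continuous theory through
these formulas.

\begin{cor}\label{corcont}
Let $\TT$ be a continuous theory.
\begin{enumerate}
\item Assume that $A \in \TT$ is not a $\boxtimes$-product of two state spaces
of dimension $>1$. If some $AB$ has an entangled state, then $A \simeq Q(H)$.
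\item If $1 \otimes e$ maps $(AB)_+$ into $A_+$ for all $A,B$ and all forms $e$
which are nonnegative on $B_+$, then there is at most one species.
\item If every state is the marginal of a pure state, then $\TT$ is quantum.
\end{enumerate}
\end{cor}

A second question comes from the work of Chiribella, D'Ariano and Perinotti
\cite{CDP1}. Their purification postulate asks that every state be the marginal
of a pure state, unique up to a reversible transformation of the added system.
It implies transitivity on pure states, and connectedness is not assumed. They
left open whether this postulate and local tomography characterize quantum
theory among causal theories. Their derivation \cite{CDP2} uses three more
axioms: perfect distinguishability, ideal compression and pure conditioning. We
consider the following condition.
\begin{itemize}
\item[(P)] For each $A \in \TT$ there are countably many $B_j \in \TT$ such
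that every state of $A$ is the marginal of a pure state of some $AB_j$.
\end{itemize}
When $\TT$ is countable, (P) only says that purifications exist.

\begin{theor}\label{theopur} (see section \ref{secttheories})
A theory which satisfies (P) is quantum. If moreover any two pure states of
$AA$ with the same first marginal differ by an element of $1 \otimes G_A$, then
$G_A = \PU(H_A)$.
\end{theor}

These results use composites of arbitrarily many systems. When all continuous
symmetries of the two state spaces are available, a single composite is enough.
Identity components are marked with $\circ$.

\begin{theor}\label{theopair} (see section \ref{sectpair})
Let $A,B$ be systems with $G_A = K(A)^{\circ}$ and $G_B = K(B)^{\circ}$. Let
$AB$ be a composite, and $G$ a closed connected subgroup of $K(AB)$ containing
$G_A \otimes G_B$. Then there are $r \geq 0$ and isomorphisms
$A \simeq I_A \boxtimes \bigbox_{j=1}^r Q(H_j)$ and
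$B \simeq I_B \boxtimes \bigbox_{j=1}^r Q(H'_j)$ under which
$$
G = K(I_A)^{\circ} \times K(I_B)^{\circ} \times \prod_{j=1}^r \PU(H_j \otimes H'_j).
$$
If $G$ is transitive on the pure states, then
$AB = I_A \boxtimes I_B \boxtimes \bigbox_j Q(H_j \otimes H'_j)$.
\end{theor}

Our method has a parallel in Marin's study of infinitesimal Hecke algebras
\cite{Ma}. There a group which preserves a unitary structure is understood
through a $\Z/2$-grading on the Lie algebra of a larger linear group. The even
part is the orthogonal part, and the components are sorted into classical
graded types and doubles. Here we place the Lie algebra of $G_A$ inside a Lie
algebra of automorphisms of the cone. Its semisimple part is graded, and the
even part is the annihilator of $u_A$. An ideal which takes part in an
interaction must be some $\fsl(H)$, acting by copies of $H$. No classical
grading of $\fsl(H)$ is compatible with the existence of $u_A$. Only the double
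remains, and it acts on Hermitian matrices. No theorem of \cite{Ma} is needed.

Several other ingredients have precedents. For balls, lemma \ref{lemslices} is
the first order constraint of \cite{TMSM,MMPA,KM}. That commutators in a
composite produce an associative product is an idea of Grgin and Petersen
\cite{GP}, see also \cite{Ka}. In those works observables are assumed from the
start to generate the dynamics. A complex structure on the Lie algebra of a
cone is the orientation of Connes \cite{Co}, see also \cite{AS}. There it is a
hypothesis, whereas here it is deduced.

Two points are left open. We do not know whether countability can be dropped
from (P) for theories which are not continuous. We also do not classify single
composites, taken outside any theory, when $G_A$ is a proper subgroup of
$K(A)^{\circ}$. This was done for balls in \cite{MMPA}, and example
\ref{exquadric} shows that the general answer differs from theorem
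\ref{theopair}.

\section{Preliminaries on $\Z/2$-graded Lie algebras}

A subscript $\C$ denotes complexification, and a bar denotes complex
conjugation. Let $\fl \subset \End(A)$ be a real semisimple Lie algebra, with
Killing form $\kappa$. A \emph{Cartan decomposition} is a $\Z/2$-grading
$\fl = \fl_0 \oplus \fl_1$ such that $\kappa$ is negative definite on $\fl_0$
and positive definite on $\fl_1$. We use the following classical facts (see
\cite{He}).
\begin{itemize}
\item[(a)] A compact group of automorphisms of $\fl$ preserves some Cartan
decomposition.
\item[(b)] The connected subgroup of $\GL(A)$ with Lie algebra $\fl_0$ is
compact, and the elements of $\fl_1$ are diagonalizable over $\R$.
\item[(c)] The simple ideals of $\fl$ are graded. If $\fl$ is simple and
$\fl_1 \neq 0$, then $\fl_1$ is a faithful irreducible real $\fl_0$-module.
\item[(d)] The even part of a $\Z/2$-grading of the complex Lie algebra
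$\fsl(H)$ is conjugate to $\fsl(H)$, to $\mathfrak{so}(H)$, to
$\mathfrak{sp}(H)$, or to the traceless part of
$\mathfrak{gl}_p \oplus \mathfrak{gl}_q$ with $p,q \geq 1$ and $p+q = \dim H$.
\end{itemize}
Inspection of the list in (d) gives the first lemma.

\begin{lemma}\label{lemclassical}
If $\dim H \geq 2$, the even part of a $\Z/2$-grading of $\fsl(H)$ annihilates
no nonzero element of $H^*$.
\end{lemma}

The second one recognizes doubles.

\begin{lemma}\label{lemdouble}
Let $\fl = \fl_0 \oplus \fl_1$ be a Cartan decomposition of a simple real Lie
algebra. Assume that a simple ideal $\fh$ of $\fl_0$ embeds into $\fl_1$ as an
$\fl_0$-module. Then $\fl_0 = \fh$ and $\fl_{\C} = \fs^+ \oplus \fs^-$, where
$\fs^{\pm}$ are conjugate simple ideals. The projections $x \mapsto x^{\pm}$
are isomorphisms $\fh_{\C} \to \fs^{\pm}$, and $x^+ - x^-$ is odd.
\end{lemma}
\begin{proof}
By (c) the embedding $j : \fh \to \fl_1$ is bijective and $\fl_0 = \fh$. We
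scale $j$ so that $\kappa(jx,jy) = -\kappa(x,y)$. For $x,y,z \in \fh$ we have
$$
\kappa([jx,jy],z) = \kappa(jx,j[y,z]) = -\kappa([x,y],z),
$$
hence $[jx,jy] = -[x,y]$. It follows that the maps $x^{\pm} = (x \mp i\,jx)/2$
are homomorphisms with commuting images, and these images are the two ideals.
\end{proof}

\section{The Lie algebra of a system}

\subsection{General facts}

For a state space $A$, let $\aut(A)$ be the Lie algebra of the group of linear
automorphisms of $A_+$. We write $u$ for $u_A$ when there is no ambiguity, and
$ux$ for the form $u \circ x$. The Lie algebra of $K(A)$ is
$$
\fk(A) = \{ x \in \aut(A) \mid ux = 0 \}.
$$
Its elements are skew-symmetric for a $K(A)$-invariant inner product.

In this section $A$ is a system. The pure states span $A$ and form one
$G_A$-orbit. Therefore the $G_A$-invariant linear forms are the multiples of
$u$.

\begin{lemma}\label{lemfixed}
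A Lie subalgebra $\fn \subset \aut(A)$ made of nilpotent operators annihilates
some pure state.
\end{lemma}
\begin{proof}
The pure states form a compact set, so the union $E$ of the extreme rays of
$A_+$ is closed. It is stable under $\exp \fn$. Let $W$ be a minimal
$\fn$-stable subspace of $A$ among those which meet $E \setminus \{0\}$.
Suppose that $\fn$ acts nontrivially on $W$. Its image in $\End(W)$ is
nilpotent, so it has a central element $x \neq 0$. Take a nonzero
$a \in E \cap W$, and $m$ maximal with $x^m a \neq 0$. Then
$x^m a/m! = \lim_{t \to +\infty} t^{-m} e^{tx} a$ lies in $E \cap \ker x$. As
$\ker x$ is a proper $\fn$-stable subspace of $W$, this contradicts minimality.
\end{proof}

\begin{prop}\label{propgrading}
Let $\fm \subset \aut(A)$ be a Lie subalgebra normalized by $G_A$. Then
$\fm = \fz \oplus \fm'$, where $\fz$ is the centre and $\fm'$ is semisimple.
Moreover $\fm'$ has a Cartan decomposition whose even part is
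$\fm' \cap \fk(A)$.
\end{prop}
\begin{proof}
Let $\mathfrak{r}$ be the radical of $\fm$. The ideal $[\fm,\mathfrak{r}]$ is
made of nilpotent operators (\cite{Bo}, ch.~I, \S 5, no.~3), so it annihilates
a pure state. It is normalized by $G_A$, so it annihilates all of them and is
zero. This is the first assertion.

By (a) there is a Cartan decomposition of $\fm'$ preserved by $G_A$. By (b) its
even part generates a compact group $K_0$, which is normalized by $G_A$. We
average $u$ over the compact group $G_A K_0$. The result is positive on
$A_+ \setminus \{0\}$ and $G_A$-invariant, hence a nonzero multiple of $u$. So
$K_0$ fixes $u$. Finally an odd element of $\fk(A)$ is both skew-symmetric and
diagonalizable over $\R$, hence zero.
\end{proof}

\subsection{Full ideals}

We keep $\fm$ as in proposition \ref{propgrading}. We say that a simple ideal
$\fs$ of $\fm'_{\C}$ is \emph{full} if $x^2 \in \C 1 \oplus \fs$ for all
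$x \in \fs$, where the square is taken in $\End(A_{\C})$. For this it is enough
that $x^2 \in \C 1 \oplus \fm'_{\C}$, since $x^2$ commutes with the other
simple ideals.

\begin{lemma}\label{lemfull}
Let $\fs$ be a full ideal.
\begin{enumerate}
\item $\C 1 \oplus \fs$ is an associative algebra, isomorphic to $\End(H)$ for
some $H$ of dimension at least $2$.
\item $\bar{\fs} \neq \fs$.
\item If $\fs' \neq \fs$ is full, and $x \in \fs$, $x' \in \fs'$ are nonzero,
then $xx' \notin \fm_{\C}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The space $\C 1 \oplus \fs$ is closed under commutators and anticommutators, so
it is an algebra. By Weyl's theorem $A_{\C}$ is a faithful semisimple module
for it. It is thus a semisimple algebra with centre $\C$, which proves (1). In
particular $\fs \simeq \fsl(H)$ and $A_{\C}^*$ is a sum of copies of $H^*$.

If $\bar{\fs} = \fs$, then $\fs$ is the complexification of a simple ideal of
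$\fm'$, and it is graded by (c). Its even part annihilates $u \in A_{\C}^*$.
This contradicts lemma \ref{lemclassical}, whence (2).

The algebra $(\C 1 \oplus \fs) \otimes (\C 1 \oplus \fs')$ is simple, so
multiplication embeds it into $\End(A_{\C})$. For $v \in \fs$ and
$v' \in \fs'$, the operator $\ad(v)\,\ad(v')$ kills $\fm_{\C}$. It sends $xx'$
to $[v,x][v',x']$, which is nonzero for suitable $v,v'$. This proves (3).
\end{proof}

\begin{prop}\label{propfactor}
Let $\fs_1,\bar{\fs}_1,\dots,\fs_r,\bar{\fs}_r$ be distinct full ideals whose
sum is normalized by $G_A$.
\begin{enumerate}
\item There are Hilbert spaces $H_j$ and a linear isomorphism
$A \simeq I \otimes Q(H_1) \otimes \dots \otimes Q(H_r)$ with the following two
properties. The ideal $\fs_j$ acts as $\fsl(H_j)$, by left multiplication on
$Q(H_j)_{\C} = \End(H_j)$. The form $u$ becomes
$u_I \otimes \tr \otimes \dots \otimes \tr$ for some $u_I \in I^*$.
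\item For any such isomorphism, there is a cone $I_+$ such that $(I,I_+,u_I)$
is a state space and $A = I \boxtimes Q(H_1) \boxtimes \dots \boxtimes Q(H_r)$.
\item An element of $\aut(A)$ which commutes with all the $\fs_j$ has the form
$x \otimes 1$ with $x \in \aut(I)$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $\C 1 \oplus \fs_j = \End(H_j)$. The real ideal
$\fl_j = \{ x + \bar{x} \mid x \in \fs_j \}$ is $\fsl(H_j)$ viewed as a real
Lie algebra. Its even part is a compact form, so it is $\su(H_j)$ for some
inner product on $H_j$, which we fix. Let $\fl_j$ act on $Q(H_j)$ by
$\rho \mapsto x\rho + \rho x^*$, and put $W = \bigotimes_j Q(H_j)$. Then
$W_{\C} = \bigotimes_j (H_j \otimes \bar{H}_j)$ is the only simple module of
the tensor product of our $2r$ matrix algebras. Hence $A_{\C}$ is a sum of
copies of $W_{\C}$. It follows that $A \simeq I \otimes W$ as a module for
$\bigoplus_j \fl_j$, with trivial action on $I$. The form $u$ is annihilated by
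each $\su(H_j)$, so it has the stated shape. This proves (1).

Let $D$ be the set of vectors annihilated by the Lie algebra of some maximal
unipotent subgroup of $\prod_j \mathrm{SL}(H_j)$. In $Q(H)$, the vectors fixed
by the upper unitriangular group of an orthonormal basis are the multiples of
the projection onto the first basis vector. So $D$ consists of the
$c \otimes p_1 \otimes \dots \otimes p_r$, where $c \in I$ and the $p_j$ are
orthogonal projections of rank one. The set $D$ is $G_A$-stable, because $G_A$
normalizes $\bigoplus_j \fl_j$. By lemma \ref{lemfixed} it contains a pure
state, hence all of them.

Now $\prod_j \PU(H_j) \subset K(A)$ is transitive on the tuples $(p_j)$. So the
pure states are exactly the $c \otimes p_1 \otimes \dots \otimes p_r$, with
arbitrary $p_j$ and with $c$ in some subset $P$ of $I$. This subset is compact,
spans $I$, and lies in the hyperplane $u_I = 1$. The convex cone $I_+$ which it
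generates satisfies (2).

An operator as in (3) is real, so it also commutes with the $\bar{\fs}_j$. By
Schur's lemma it has the form $x \otimes 1$. Taking the trace over the factors
$Q(H_j)$ shows that $e^{tx}$ preserves $I_+$ for all $t$.
\end{proof}

\section{Composites : general facts}

Let $AB$ be a composite of two state spaces. The first lemma is standard.

\begin{lemma}\label{lempure}
A state of $AB$ whose marginal $a$ on $A$ is pure lies in $a \otimes B$. A
product of two pure states is pure.
\end{lemma}
\begin{proof}
Let $\omega$ have marginal $a$, and let $e$ be as in (C2). The vectors
$(1 \otimes e)\omega$ and $(1 \otimes (u_B-e))\omega$ lie in $A_+$ and add up
to $a$, so they are multiples of $a$. These $e$ span $B^*$, hence
$\omega \in a \otimes B$. Now let $a,b$ be pure. A state which occurs in a
convex decomposition of $a \otimes b$ has marginals $a$ and $b$, so it equals
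$a \otimes b$.
\end{proof}

The \emph{slices} of $X \in \End(A) \otimes \End(B)$ on $A$ are the operators
$(1 \otimes \varphi)(X)$ for $\varphi \in \End(B)^*$.

\begin{lemma}\label{lemslices}
$\aut(AB) \subset \aut(A) \otimes \aut(B)$.
\end{lemma}
\begin{proof}
Let $X \in \aut(AB)$. Let $e \neq 0$ be as in (C2), and let $b$ be an interior
point of $B_+$. By (C1) the form $e$ is nonnegative on $B_+$, so $e(b) > 0$.
For each real $t$ the operator
$$
T(t) : a \longmapsto e(b)^{-1} (1 \otimes e) \exp(tX)(a \otimes b)
$$
maps $A_+$ into itself, and $T(0) = 1$. Put $x = T'(0)$. Then
$\exp(tx) = \lim_n T(t/n)^n$ maps $A_+$ into itself for all real $t$, so
$x \in \aut(A)$. Up to a scalar, $x$ is the slice of $X$ given by the form
$Y \mapsto e(Yb)$. These forms span $\End(B)^*$, hence
$X \in \aut(A) \otimes \End(B)$. The same holds with $A$ and $B$ exchanged, and
the lemma follows.
\end{proof}

\section{Composites : structure theorem for theories}
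\label{secttheories}

In this section $\TT$ is a theory which is continuous or satisfies (P).

\subsection{The Lie algebras $\fm_A$}

For $A \in \TT$ we put
$$
\fm_A = \{ x \in \End(A) \mid x \otimes 1 \in \aut(AC)
\mbox{ for all } C \in \TT \}.
$$
This is a Lie algebra. It contains $1$ and the Lie algebra of $G_A$, and it is
normalized by $G_A$. By lemma \ref{lemslices} it lies in $\aut(A)$. Proposition
\ref{propgrading} thus gives $\fm_A = \fz_A \oplus \fm'_A$. We have
\begin{equation}\label{eqsandwich}
\fm_A \otimes 1 + 1 \otimes \fm_B \ \subset \ \fm_{AB} \ \subset \
\fm_A \otimes \fm_B .
\end{equation}
The first inclusion comes from $(AB)C = A(BC)$ and its symmetric version. For
the second one, let $X \in \fm_{AB}$, and apply lemma \ref{lemslices} to
$X \otimes 1$ in the composite of $AC$ and $B$. We find that each slice $x$ of
$X$ on $A$ satisfies $x \otimes 1 \in \aut(AC)$. The slices on $B$ are treated
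in the same way.

\begin{lemma}\label{lemcentre}
$\fz_A = \R 1 \oplus \fc_A$, where $\fc_A = \fz_A \cap \fk(A)$.
\end{lemma}
\begin{proof}
Let $z \in \fz_A$. We must show that $uz$ is a multiple of $u$. If $G_A$ is
connected it commutes with $z$, so $uz$ is $G_A$-invariant and we are done.

Assume (P). By \eqref{eqsandwich}, $z \otimes 1$ commutes with
$G_{AB}^{\circ}$. This group has finitely many orbits on the pure states of
$AB$. So $uz$ takes finitely many values on the marginals of these states. By
(P) it takes countably many values on the convex set of states of $A$, and it
is therefore constant there.
\end{proof}

By an \emph{ideal of $A$} we now mean a simple ideal of $(\fm'_A)_{\C}$. We say
that an ideal $\fs$ of $A$ and an ideal $\ft$ of $B$ are \emph{coupled}, and we
write $\fs \sim \ft$, if $\fs \otimes \ft \subset (\fm_{AB})_{\C}$. An ideal is
\emph{active} if it is coupled to an ideal of some system.

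\begin{prop}\label{propcoupling}
For $A,B \in \TT$,
$$
(\fm_{AB})_{\C} = (\fm_A)_{\C} \otimes 1 + 1 \otimes (\fm_B)_{\C}
+ \sum_{\fs \sim \ft} \fs \otimes \ft .
$$
Every active ideal is full.
\end{prop}
\begin{proof}
By \eqref{eqsandwich}, $(\fm_{AB})_{\C}$ is a submodule of
$(\fm_A \otimes \fm_B)_{\C}$ for $\fm'_A \oplus \fm'_B$. It is the sum of its
intersections with the isotypic components. These components are the
irreducible modules $\fs \otimes \ft$, the modules $\fs \otimes (\fz_B)_{\C}$
and $(\fz_A)_{\C} \otimes \ft$, and $(\fz_A \otimes \fz_B)_{\C}$.

The intersection with $\fs \otimes (\fz_B)_{\C}$ is $\fs \otimes Y$, for a
subspace $Y$ which contains $1$. For $x,x' \in \fs$ and $y,y' \in Y$ we have
$[x \otimes y, x' \otimes y'] = [x,x'] \otimes yy'$. Thus $yy'$ lies in
$(\fm_B)_{\C}$, is central there, and belongs to $Y$. By lemma \ref{lemcentre},
$Y$ is then a commutative algebra of diagonalizable operators, so it is spanned
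by idempotents. Write such an idempotent as $\lambda 1 + z$ with
$z \in (\fc_B)_{\C}$. The spectrum of $z$ has at most two elements. It is
symmetric about $0$ because $z$ is skew-symmetric, and it contains $0$ because
$uz = 0$. Hence $z = 0$ and $Y = \C 1$. The same argument applies to
$(\fz_A)_{\C} \otimes \ft$.

Modulo $\fz_A \otimes 1 + 1 \otimes \fz_B$, an element of
$\fm_{AB} \cap (\fz_A \otimes \fz_B)$ is some
$Z \in \fm_{AB} \cap (\fc_A \otimes \fc_B)$. We have $u_{AB} Z = 0$, so
$Z \in \fk(AB)$ has purely imaginary eigenvalues. But $Z$ is symmetric for a
product of invariant inner products. Hence $Z = 0$, and the formula is proved.

Let $\fs \sim \ft$, $x \in \fs$, and choose $y,y' \in \ft$ which do not
commute. The element
$$
[x \otimes y, x \otimes y'] = x^2 \otimes [y,y']
$$
belongs to $(\fm_{AB})_{\C}$. The formula gives
$x^2 \in \C 1 \oplus (\fm'_A)_{\C}$, so $\fs$ is full.
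\end{proof}

\subsection{Species}

\begin{lemma}\label{lemspecies}
Coupling is an equivalence relation on the active ideals of the systems of
$\TT$. Each class contains at most one ideal of a given system. Complex
conjugation permutes the classes and fixes none of them.
\end{lemma}
\begin{proof}
Coupling is symmetric. Let $\fs \sim \ft \sim \fs'$ be ideals of $A,B,C$. Then
$(\fm_{ABC})_{\C}$ contains
$$
[\fs \otimes \ft \otimes 1, 1 \otimes \ft \otimes \fs']
= \fs \otimes \ft \otimes \fs'.
$$
Applying \eqref{eqsandwich} to $AC$ and $B$ gives $\fs \sim \fs'$. So coupling
is transitive, and therefore reflexive on active ideals.

Suppose that two distinct ideals $\fs,\fs'$ of $A$ are coupled to $\ft$. From
$[x \otimes y, x' \otimes y'] = xx' \otimes [y,y']$ we get
$xx' \in (\fm_A)_{\C}$ for $x \in \fs$ and $x' \in \fs'$. This contradicts
lemma \ref{lemfull} (3). Conjugation preserves coupling. A class fixed by it
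would contain both $\fs$ and $\bar{\fs}$, which are distinct ideals of one
system by lemma \ref{lemfull} (2).
\end{proof}

For a class $\sigma$, let $\fs_A^{\sigma}$ be the ideal of $A$ in $\sigma$, or
$0$ if there is none. Let $\fj_A$ be the ideal of $\fm_A$ whose
complexification is the sum of the centre and of the inactive ideals.

\begin{lemma}\label{lemtensor}
For each class $\sigma$ we have
$\C 1 \oplus \fs_{AB}^{\sigma} =
(\C 1 \oplus \fs_A^{\sigma}) \otimes (\C 1 \oplus \fs_B^{\sigma})$. Moreover
$\fj_{AB} = \fj_A \otimes 1 + 1 \otimes \fj_B$.
\end{lemma}
\begin{proof}
By proposition \ref{propcoupling} and lemma \ref{lemspecies},
$(\fm_{AB})_{\C}$ is the direct sum of
$(\fj_A \otimes 1 + 1 \otimes \fj_B)_{\C}$ and of the traceless parts of the
matrix algebras
$(\C 1 \oplus \fs_A^{\sigma}) \otimes (\C 1 \oplus \fs_B^{\sigma})$. These
summands commute, so this describes the ideals of $AB$. It remains to find
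their classes.

Each ideal $\mathfrak{S}$ of $AB$ contains an ideal of $A$ or of $B$, say
$\fs \otimes 1$. Let $\ft$ be an ideal of $C$. The module
$\mathfrak{S} \otimes \ft$ is irreducible, so $\mathfrak{S} \sim \ft$ if and
only if $\fs \otimes 1 \otimes \ft \subset (\fm_{ABC})_{\C}$. By
\eqref{eqsandwich} this is equivalent to $\fs \sim \ft$.
\end{proof}

We choose one class in each pair of conjugate classes, and let $\Sigma$ be the
set of chosen classes. The group $G_A$ permutes the active ideals of $A$,
because $G_A \otimes 1$ normalizes each $\fm_{AB}$. So proposition
\ref{propfactor} applies to the nonzero $\fs_A^{\sigma}$, $\sigma \in \Sigma$.
We fix the resulting isomorphisms
$$
A \simeq I_A \boxtimes \bigbox_{\sigma \in \Sigma} Q(H_A^{\sigma}),
$$
with $H_A^{\sigma} = \C$ when $\fs_A^{\sigma} = 0$.

\begin{prop}\label{propstructure}
Let $C = A_1 \cdots A_n$ and $H^{\sigma} = \bigotimes_i H_{A_i}^{\sigma}$. The
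tensor product of the above isomorphisms identifies $C$ with
$J \boxtimes \bigbox_{\sigma} Q(H^{\sigma})$, where $J$ is a state space on
$\bigotimes_i I_{A_i}$ with $u_J = \bigotimes_i u_{I_{A_i}}$. It maps
$G_C^{\circ}$ into $\prod_i K(I_{A_i}) \times \prod_{\sigma} \PU(H^{\sigma})$.
\end{prop}
\begin{proof}
As real vector spaces, $Q(H) \otimes Q(H') = Q(H \otimes H')$. By lemma
\ref{lemtensor} and induction, $\fs_C^{\sigma}$ acts as $\fsl(H^{\sigma})$ by
left multiplication. So the tensor product of our isomorphisms has the two
properties of proposition \ref{propfactor} (1). Part (2) of that proposition
gives the first assertion.

By lemma \ref{lemtensor} and proposition \ref{propfactor} (3), an element $X$
of $\fm_C$ is a sum of terms which act on separate tensor factors. The term on
$I_{A_i}$ lies in $\aut(I_{A_i})$, and the term on $Q(H^{\sigma})$ has the form
$\rho \mapsto x\rho + \rho x^*$. Assume $u_C X = 0$. Then each term multiplies
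the form $u$ of its own factor by a scalar, and these scalars add up to $0$.
Subtracting them, we obtain
$X \in \bigoplus_i \fk(I_{A_i}) \oplus \bigoplus_{\sigma} \su(H^{\sigma})$.
This applies to every element of the Lie algebra of $G_C$.
\end{proof}

\subsection{Proof of theorem \ref{theocont}}

Here $G_C = G_C^{\circ}$. By lemma \ref{lempure}, all products of pure states
of the $A_i$ are pure in $C$. Every pure state of $C$ is the image of such a
product under $G_C$. By proposition \ref{propstructure}, the pure states of $J$
are therefore exactly the products of pure states of the $I_{A_i}$. Thus
$J = I_{A_1} \boxtimes \dots \boxtimes I_{A_n}$. \qed

\subsection{Proof of corollary \ref{corcont}}

If no species occurs in $A$, then $AB = A \boxtimes B$ for all $B$. Under the
assumptions of (1), $A$ thus has a factor $Q(H)$ with $\dim H \geq 2$, and it
has no other nontrivial factor.

If the theory has two species $\sigma \neq \tau$, then both occur in a single
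system $A$, since we may pass to a composite. Take a pure state of $AA$ which
is maximally entangled in each of these two species. On the second copy of $A$,
apply the positive form given by the projection onto an entangled vector of
$H_A^{\sigma} \otimes H_A^{\tau}$, and by $u$ on the other factors. The
marginal of the result on $Q(H_A^{\sigma}) \otimes Q(H_A^{\tau})$ is a nonzero
multiple of an entangled projection of rank one. So the result is not in $A_+$.
This proves (2).

For (3), the marginal on $A$ of a pure state of $AB$ has the form
$c \otimes \bigotimes_{\sigma} \rho_{\sigma}$ with $c$ pure. If all states have
this form, then $I_A = \R$. Moreover $A$ has at most one species, because a
correlated mixture over two species is not a product. This holds for all
composites too, so $\Sigma$ has at most one element and $\TT$ is quantum. \qed

\subsection{Proof of theorem \ref{theopur}}

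Fix a $K(I_A)$-invariant Euclidean norm on $I_A$. For a pure state of $AB$,
consider the norm of its marginal on $I_A$. By proposition \ref{propstructure}
this number is constant on the orbits of $G_{AB}^{\circ}$, so it takes finitely
many values. By (P) the norm takes countably many values on the states of
$I_A$. A Euclidean norm takes uncountably many values on any nondegenerate
segment, hence $I_A = \R$ for every $A$.

Now $J = \R$ in proposition \ref{propstructure}, and the marginals of pure
states are products over the species. As in the proof of corollary
\ref{corcont} (3), there is at most one species. So $\TT$ is quantum.

By Wigner's theorem, the elements of $K(Q(H))$ are the conjugations by unitary
or antiunitary operators. If $\dim H \geq 2$ and $g$ is of the second kind,
$1 \otimes g$ does not preserve the cone of $Q(H \otimes H)$. Hence
$G_A \subset \PU(H_A)$. Let $\Psi$ be a maximally entangled pure state of $AA$.
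The states $(1 \otimes g)\Psi$, for $g \in \PU(H_A)$, are pure, pairwise
distinct, and have the same first marginal. This gives the last assertion. \qed

\section{Composites : structure theorem for a single pair}
\label{sectpair}

We prove theorem \ref{theopair}. Let $\fg$ be the Lie algebra of $G$. By lemma
\ref{lemslices} it lies in $\aut(A) \otimes \aut(B)$. It is now a module only
for the \emph{local} subalgebra $\fk(A) \otimes 1 + 1 \otimes \fk(B)$, which it
contains.

We apply proposition \ref{propgrading} to $\fm = \aut(A)$, and denote by
$\fp_A$ the odd part of $\aut(A)'$. As $G_A$ is connected, the centre is
described as in lemma \ref{lemcentre}, and
$$
\aut(A) = \fk(A) \oplus \R 1 \oplus \fp_A .
$$
The map $x \mapsto ux$ is equivariant and injective on $\R 1 \oplus \fp_A$.
This has two consequences. First, $\fp_A$ contains no nonzero $G_A$-invariant
element. Second, since $u_{AB} X = 0$ for $X \in \fg$,
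\begin{equation}\label{eqnoodd}
\mbox{the projection of $\fg$ to }
(\R 1 \oplus \fp_A) \otimes (\R 1 \oplus \fp_B) \mbox{ is zero.}
\end{equation}

\begin{lemma}\label{lemreaction}
If $X \in \fg$ has no component in $\fk(A) \otimes \fp_B$, then $X$ is local.
The same holds for $\fp_A \otimes \fk(B)$.
\end{lemma}
\begin{proof}
By \eqref{eqnoodd} we have $X = x \otimes 1 + Y$, with $x \in \fk(A)$ and
$Y \in \aut(A) \otimes \fk(B)$. Then $Y \in \fg$ and $(1 \otimes u_B)Y = 0$, so
$\exp(tY)$ does not change marginals on $A$. By lemma \ref{lempure} it
preserves $a \otimes B$ for every pure state $a$. Each slice of $Y$ on $A$ thus
has all pure states as eigenvectors. The eigenvalue is continuous on the
connected set of pure states and takes finitely many values, so the slice is a
scalar. Hence $Y \in 1 \otimes \fk(B)$.
\end{proof}

\begin{prop}\label{propcomponent}
Let $\fq \subset \fg_{\C}$ be an irreducible $G_A \times G_B$-submodule which
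is not local. There are simple ideals of $\aut(A)$ and $\aut(B)$ which are
doubles as in lemma \ref{lemdouble}, with even parts $\fh$ and $\fh'$, and a
labelling of their complex factors by signs, such that $\fq$ is spanned by the
$$
x^+ \otimes y^+ - x^- \otimes y^-, \qquad x \in \fh_{\C}, \ y \in \fh'_{\C}.
$$
The four complex factors are full.
\end{prop}
\begin{proof}
Write $\fq \simeq \pi \otimes \pi'$. By lemma \ref{lemreaction}, $\pi$ occurs
both in $\fk(A)_{\C}$ and in $(\fp_A)_{\C}$. The second occurrence shows that
$\pi$ is nontrivial. The first one then shows that $\pi \simeq \fh_{\C}$ for a
simple ideal $\fh$ of $\fk(A)$. So $\fh$ embeds into the odd part of a simple
ideal $\fl$ of $\aut(A)$. As $\fh$ acts nontrivially on $\fl$, it lies in the
even part of $\fl$. Lemma \ref{lemdouble} gives
$\fl_{\C} = \fs^+ \oplus \fs^-$, and this is the whole $\pi$-isotypic part of
$\aut(A)_{\C}$. The same holds for $\pi'$.

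By Schur's lemma there is a nonzero $2 \times 2$ matrix $c$ such that $\fq$ is
spanned by the
$$
X(x,y) = \sum_{\varepsilon,\eta = \pm} c_{\varepsilon \eta} \,
x^{\varepsilon} \otimes y^{\eta} .
$$
For $x \neq 0$ we have $ux^- = -ux^+ \neq 0$, since $x^+ + x^-$ is even and
$x^+ - x^-$ is odd. So $u_{AB} X(x,y) = 0$ yields
\begin{equation}\label{eqlinear}
c_{++} + c_{--} = c_{+-} + c_{-+} .
\end{equation}

The description obtained so far holds for every such $\fq$. Hence $\fg$ is
contained in the sum of the local subalgebra and of
$\aut(A)' \otimes \aut(B)'$. Now $\fg_{\C}$ contains
$$
[X(x,y),X(x,y')] = \sum_{\eta} (c_{+\eta} x^+ + c_{-\eta} x^-)^2
\otimes [y,y']^{\eta},
$$
and we deduce, for both signs $\eta$,
\begin{equation}\label{eqsquare}
(c_{+\eta} x^+ + c_{-\eta} x^-)^2 \in \C 1 \oplus \aut(A)'_{\C} .
\end{equation}
Choose $v,x \in \fh$ with $w = [v,x] \neq 0$, and apply $\ad(v^+)\,\ad(v^-)$ to
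\eqref{eqsquare}. We get $c_{+\eta} c_{-\eta} \, w^+ w^- = 0$. The operator
$w^+$ is diagonalizable, because $w$ is a semisimple element of $\fh_{\C}$.
Since $uw^+ \neq 0$, we have $uw^- w^+ = -u(w^+)^2 \neq 0$. So
$c_{+\eta} c_{-\eta} = 0$.

Thus each column of $c$ has at most one nonzero entry, and by symmetry so has
each row. By \eqref{eqlinear}, $c$ is diagonal or antidiagonal, with two
opposite nonzero entries. After possibly exchanging the signs for $A$, we have
the stated form. Then \eqref{eqsquare} shows that $\fs^{\pm}$ are full, and the
same holds for $B$.
\end{proof}

We can now finish the proof of theorem \ref{theopair}. We claim that two
distinct submodules $\fq,\tilde{\fq}$ as in proposition \ref{propcomponent}
cannot involve the same simple ideal of $\aut(B)$. Assume that they do. If they
also involve the same ideal of $\aut(A)$, then one of their matrices is
diagonal and the other is antidiagonal. The sum of these matrices defines a
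third submodule and has neither shape, which is impossible. If they involve
different ideals of $\aut(A)$, then with suitable labels $\fg_{\C}$ contains
$$
[x^+ \otimes y^+ - x^- \otimes y^-, \,
\tilde{x}^+ \otimes \tilde{y}^+ - \tilde{x}^- \otimes \tilde{y}^-]
= x^+ \tilde{x}^+ \otimes [y,\tilde{y}]^+
+ x^- \tilde{x}^- \otimes [y,\tilde{y}]^- .
$$
This gives $x^+ \tilde{x}^+ \in \aut(A)_{\C}$, contrary to lemma \ref{lemfull}
(3). The claim follows, and the same is true for $\aut(A)$.

So $\fg_{\C}$ is the sum of its local part and of submodules
$\fq_1,\dots,\fq_r$, which involve distinct ideals on each side. We apply
proposition \ref{propfactor} to the factors labelled $+$, in $A$ and in $B$.
This gives the two isomorphisms of the theorem, together with
$\fk(A) = \fk(I_A) \oplus \bigoplus_j \su(H_j)$ and the similar formula for
$B$. We have $x^+ \rho = x\rho$ and $x^- \rho = -\rho x$. So $\fq_j$ is spanned
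by the operators $\rho \mapsto [x \otimes y, \rho]$, for $x \in \fsl(H_j)$ and
$y \in \fsl(H'_j)$. Therefore
$$
\fg = \fk(I_A) \oplus \fk(I_B) \oplus \bigoplus_j \su(H_j \otimes H'_j),
$$
which determines $G$. If $G$ is transitive, the pure states of $AB$ form the
orbit of a product of pure states, by lemma \ref{lempure}. This gives the last
assertion. \qed

\begin{example}\label{exquadric}
\rm The hypothesis on $G_A$ and $G_B$ cannot be omitted from theorem
\ref{theopair}. Let $A = B = Q(\C^4)$, and let $G_A = G_B$ be the image of the
compact symplectic group, which is transitive on pure states. The tensor
product of the two symplectic forms is a symmetric form on $\C^{16}$, for which
all product vectors are isotropic. Take as states of $AB$ the convex hull of
the projections onto isotropic lines. This is a composite. The compact group
$\mathrm{SO}(16)$ acts transitively on its pure states, and its image contains
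$G_A \otimes G_B$. These pure states form a quadric of complex dimension $14$.
As $\C\mathbb{P}^3$ is not a nontrivial product of manifolds, the conclusion of
theorem \ref{theopair} would only allow
$\C\mathbb{P}^3 \times \C\mathbb{P}^3$ or $\C\mathbb{P}^{15}$. For the same
reason, theorem \ref{theocont} shows that this composite belongs to no
continuous theory.
\end{example}

\end{document}
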